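\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label={\rm(\roman*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\rs}{{\restriction}}

\begin{document}

\title{A classification of the families of limit point sets of Borel ideals}
\author{Claude}
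\date{Autonomous unpublished manuscript}

\begin{abstract}
Given an ideal $\I$ on $\omega$ and an uncountable Polish space $X$, let $\sL(\I)$ consist of the empty set and the sets of $\I$-limit points of sequences in $X$. Filip\'ow, Kwela, and Leonetti proved that $\sL(\I)$ is $\Pi^0_1$, $\Sigma^0_2$, or $\Sigma^1_1$ whenever $\I$ is $\Pi^0_4$, and Kwela excluded the last case.

We treat all Borel ideals. If $\I$ is $\Sigma^0_{1+\xi}$ then $\sL(\I)\subseteq\Pi^0_\xi$, and if $\I$ is $\Pi^0_{1+\xi}$ then $\sL(\I)\subseteq\Sigma^0_\xi$. Both bounds are attained, except for the classes $\Sigma^0_1$, $\Pi^0_2$, and $\Sigma^0_3$. We then give the complete list of the families $\sL(\I)$ of Borel ideals in the Baire space. It transfers to every countable-dimensional Polish space, but not to the Hilbert cube. As applications, we answer the remaining numbered questions of Filip\'ow, Kwela, and Leonetti.
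\end{abstract}

\maketitle

\section{Introduction}

The aim of this work is to determine which sets can be sets of $\I$-limit points when $\I$ is a Borel ideal. We begin with the terminology and the earlier results.

\subsection{Ideals and $\I$-limit points}

All ideals on $\omega$ contain the family $\Fin$ of finite sets and omit $\omega$. Members of $\I^+=\mathcal P(\omega)\setminus\I$ are called \emph{positive}, and $\I\rs E=\I\cap\mathcal P(E)$. The complexity of an ideal is computed in $\mathcal P(\omega)=2^\omega$.

A point $\eta$ is an \emph{$\I$-limit point} of a sequence $x\in X^\omega$ if $(x_k:k\in B)$ converges to $\eta$ for some $B\in\I^+$. The set of these points is $\Lambda_x(\I)$.

\begin{definition}[\cite{BGL}]
We put $\sL_X(\I)=\{\Lambda_x(\I):x\in X^\omega\}\cup\{\emptyset\}$, and we drop the subscript when no confusion can arise.
\end{definition}

\subsection{Notations}

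We write $\N=\omega^\omega$ and $\bH=[0,1]^\omega$, and $[s]$ is the set of infinite extensions of a finite sequence $s$. Note that $1+\xi=\xi$ for infinite ordinals $\xi$. A set $B$ is a \emph{pseudo-intersection} of $(A_n)$ if every $B\setminus A_n$ is finite.

For $V,W\subseteq\N$, we write $V\le W$ if $V$ is a continuous preimage of $W$, and $V<W$ if in addition $W\not\le V$. By a \emph{Wadge class} we mean a nonempty family of Borel subsets of $\N$ closed under continuous preimages. It is \emph{non-self-dual} if it is not closed under complements.

\subsection{Literature results}

The inclusion $\sL(\I)\subseteq\Pi^0_1$ was proved for $\Sigma^0_2$ ideals in \cite{BL} and for $\Sigma^0_3$ ideals in \cite{BGL}. The inclusion $\sL(\I)\subseteq\Sigma^0_2$ was proved for analytic $P$-ideals in \cite{BL} and for Farah ideals in \cite{HZZ}. The results closest to ours are the following.

\begin{theorem}\label{thm:old}
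Let $X$ be an uncountable Polish space and let $\I$ be an ideal on $\omega$. Then:
\begin{enumerate}
\item\label{old:fin} For each integer $n\ge1$, the ideal $\Fin^n$ is $\Sigma^0_{2n}$ with $\sL(\Fin^n)=\Pi^0_{2n-1}$, and the ideal $\emptyset\otimes\Fin^n$ is $\Pi^0_{2n+1}$ with $\sL(\emptyset\otimes\Fin^n)=\Sigma^0_{2n}$;
\item\label{old:never} $\sL(\I)$ is none of $\Sigma^0_1$, $\Pi^0_2$, $\Sigma^0_3$;
\item\label{old:tri} If $\I$ is coanalytic, then $\sL(\I)=\Pi^0_1$, or $\sL(\I)=\Sigma^0_2$, or $\Pi^0_3\subseteq\sL(\I)\subseteq\Sigma^1_1$;
\item\label{old:pi4} If $\I$ is $\Pi^0_4$, then $\sL(\I)=\Pi^0_1$ or $\sL(\I)=\Sigma^0_2$.
\end{enumerate}
\end{theorem}
\begin{proof}
Item \ref{old:fin} is \cite[Theorem 2.5]{BGL}. Items \ref{old:never} and \ref{old:tri} are \cite[Corollaries 10.2 and 10.6]{FKL}. Item \ref{old:pi4}, with the third alternative $\Sigma^1_1$, is \cite[Theorem 10.7]{FKL}; that alternative is ruled out in \cite[Section 4]{Kw}.
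\end{proof}

To our knowledge, no general bound better than $\Sigma^1_1$ was available beyond $\Pi^0_4$ ideals. Whether $\sL(\I)$ is a Borel class for every Borel ideal was asked in \cite[Question 2.11]{HZZ}; see \cite[Section 10.3]{FKL}.

\subsection{Main results}

The first two theorems give the optimal bound at every level.

\begin{theorem}\label{thm:bound}
Let $X$ be a Polish space, let $\I$ be an ideal on $\omega$, and let $1\le\xi<\omega_1$. Then:
\begin{enumerate}
\item If $\I$ is $\Sigma^0_{1+\xi}$, then $\sL(\I)\subseteq\Pi^0_\xi$;
\item If $\I$ is $\Pi^0_{1+\xi}$, then $\sL(\I)\subseteq\Sigma^0_\xi$;
\item If $\I$ is analytic, then $\sL(\I)\subseteq\Pi^1_1$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:sharp}
Let $1\le\xi<\omega_1$. Then:
\begin{enumerate}
\item If $\xi\ne2$, there is a $\Sigma^0_{1+\xi}$ ideal $\I$ with $\sL_X(\I)=\Pi^0_\xi(X)$ for every uncountable Polish space $X$;
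\item If $\xi\notin\{1,3\}$, there is a $\Pi^0_{1+\xi}$ ideal $\I$ with $\sL_X(\I)=\Sigma^0_\xi(X)$ for every uncountable Polish space $X$.
\end{enumerate}
\end{theorem}

Families other than $\Sigma^0_\xi$ and $\Pi^0_\xi$ also occur. To list them all we need two notions.

\begin{definition}
A Wadge class $\Gamma$ is \emph{stable} if
\begin{equation}\label{eq:stable}
\bigcup_n(W_n\cap C_n)\ \cup\ \limsup_nC_n\ \in\ \Gamma
\end{equation}
for all $W_n\in\Gamma$ and all closed $C_n\subseteq\N$. For an increasing sequence $(\Gamma_n)$ of stable classes, $\Loc(\Gamma_n)$ is the family of all $V\subseteq\N$ such that every $p\notin V$ has an initial segment $s$ with $V\cap[s]\in\bigcup_n\Gamma_n$.
\end{definition}

\begin{theorem}\label{thm:class}
Let $\Gamma\subseteq\mathcal P(\N)$. Then $\Gamma=\sL_\N(\I)$ for some Borel ideal $\I$ if and only if one of the following mutually exclusive cases holds:
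\begin{enumerate}
\item\label{c1} $\Gamma=\Pi^0_1$;
\item\label{c2} $\Gamma=\Sigma^0_2$;
\item\label{c3} $\Gamma$ is a stable non-self-dual Wadge class;
\item\label{c4} $\Gamma=\Loc(\Gamma_n)$ for a strictly increasing sequence of stable non-self-dual Wadge classes.
\end{enumerate}
\end{theorem}

The last theorem describes how far this list depends on the space.

\begin{theorem}\label{thm:space}
The following hold:
\begin{enumerate}
\item\label{sp1} Let $X$ be a Polish space, $Z\subseteq\N$, and $\pi:Z\to X$ a closed continuous finite-to-one surjection. Then, for every Borel ideal $\I$,
$$\sL_X(\I)=\{V\subseteq X:\pi^{-1}[V]=W\cap Z\text{ for some }W\in\sL_\N(\I)\};$$
\item\label{sp2} There are Borel ideals $\I,\J$ with $\sL_\N(\I)=\sL_\N(\J)$ and $\sL_\bH(\I)\ne\sL_\bH(\J)$.
\end{enumerate}
\end{theorem}

A map $\pi$ as in \ref{sp1} exists exactly when $X$ is a countable union of zero-dimensional subspaces \cite{Na}. For subspaces of $[0,1]^d$, and so for all finite-dimensional spaces, it is given by binary expansions.

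\subsection{Plan of the paper}

Section \ref{sec:prel} sets up the tools. Theorems \ref{thm:bound} and \ref{thm:sharp} are proved in Section \ref{sec:borel}. Section \ref{sec:normal} gives a normal form for sets of $\I$-limit points, which yields Theorem \ref{thm:space}\ref{sp1}. Theorem \ref{thm:class} is proved in Section \ref{sec:wadge}, and Theorem \ref{thm:space}\ref{sp2} in Section \ref{sec:cube}. In Section \ref{sec:app} we answer Questions 9.2, 10.4, 10.11, and 10.14 of \cite{FKL}.

\section{Preliminaries}\label{sec:prel}

\subsection{Wadge reducibility}

\begin{theorem}\label{thm:wadge}
Let $V,W\subseteq\N$ be Borel. Then:
\begin{enumerate}
\item\label{w1} $V\le W$ or $W^c\le V$, and $<$ is well-founded on Borel sets;
\item\label{w2} If $V\le V^c$, there are a partition of $\N$ into clopen sets $O_n$ and sets $V_n<V$ such that $V\cap O_n=V_n\cap O_n$ for all $n$;
\item\label{w3} Suppose that $V\not\le V^c$, that $T$ is Polish, and that $U\subseteq T\times\N$ is a Borel set with $U_t\le V$ for all $t\in T$. Then, for some finer Polish topology on $T$, the set $U$ is a continuous preimage of $V$.
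\end{enumerate}
\end{theorem}
\begin{proof}
For \ref{w1}, see \cite[21.14 and 21.15]{Ke}. For \ref{w2}, see \cite{VW} or \cite[Section 5]{CMM}.

Item \ref{w3} is the boldface form of Louveau's effective theorem \cite[Section 2]{Lo}; see also \cite{KS}. That theorem says that a Borel set in a non-self-dual Borel Wadge class $\Gamma$ has a $\Gamma$-code which is hyperarithmetical in its Borel code and a description of $\Gamma$. Being a $\Gamma$-code of $U_t$ is a coanalytic condition, so by \cite[Section 4D]{Mo} such a code can be chosen as a Borel function of $t$. One refines the topology of $T$ to make this function continuous.
\end{proof}

By \ref{w1}, a non-self-dual Wadge class $\Gamma$ has a \emph{complete} set: if $W\in\Gamma$ and $W^c\notin\Gamma$, then $\Gamma=\{V:V\le W\}$. Item \ref{w3} is used only in Proposition \ref{prop:nsd}.

\subsection{Systems}

The next notion is that of an $\I$-scheme from \cite{FKL}, with positivity and disjointness dropped.

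\begin{definition}
A \emph{system} is a family $\cA=(A_s:s\in\omega^{<\omega})$ of subsets of $\omega$ with $A_t\subseteq A_s$ whenever $s\subseteq t$. Given an ideal $\I$, put
$$S(\cA)=\{p\in\N:(A_{p\rs n})_n\text{ has a positive pseudo-intersection}\}.$$
For $E\subseteq\omega$, let $\sS_E$ be the family of the sets $S(\cA)$ with $A_\emptyset\subseteq E$, and let $\sS(\I)=\sS_\omega$.
\end{definition}

Thus $\sS_E=\sS(\I\rs E)$ if $E$ is positive, and $\sS_E=\{\emptyset\}$ otherwise.

\begin{lemma}\label{lem:pull}
Let $X$ be a metric space, $x\in X^\omega$, $Z\subseteq\N$, and let $\pi:Z\to X$ be continuous. Then $\pi^{-1}[\Lambda_x(\I)]=W\cap Z$ for some $W\in\sS(\I)$.
\end{lemma}
\begin{proof}
Let $A_s=\{k:d(x_k,\pi[Z\cap[s]])<2^{-|s|}\}$, where $d(\cdot,\emptyset)=\infty$. For $p\in Z$, the infinite pseudo-intersections of $(A_{p\rs n})$ are the sets along which $x$ converges to $\pi(p)$.
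\end{proof}

\begin{lemma}\label{lem:split}
Let $(A_n)$ and $(A'_n)$ be decreasing. Every pseudo-intersection $B$ of $(A_n\cup A'_n)$ is the union of a pseudo-intersection of $(A_n)$ and one of $(A'_n)$.
\end{lemma}
\begin{proof}
Let $a(k)=|\{n\le k:k\in A_n\}|$, and define $a'(k)$ likewise. Then $\max(a,a')$ tends to infinity along $B$. Split $B$ according to whether $a(k)\ge a'(k)$.
\end{proof}

\begin{lemma}\label{lem:closure}
Let $\I$ be an ideal and $E,E'\subseteq\omega$. Then:
\begin{enumerate}
\item\label{cl1} $\sS_E$ is closed under continuous preimages and under intersections with closed sets, and $S(\cA)\cap[s]\in\sS_{A_s}$ for all $\cA$ and $s$;
\item\label{cl2} $\sS_{E\cup E'}=\{V\cup V':V\in\sS_E,\ V'\in\sS_{E'}\}$;
\item\label{cl3} If $E$ is positive and each $p\notin V$ has an initial segment $s$ with $V\cap[s]\in\sS_E$, then $V\in\sS_E$.
\end{enumerate}
\end{lemma}
\begin{proof}
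\ref{cl1} For continuous $f:\N\to\N$, let $f^*(s)$ be the longest $t$ with $|t|\le|s|$ and $f[[s]]\subseteq[t]$. The system $(A_{f^*(s)})$ defines $f^{-1}[S(\cA)]$. To intersect with a closed set $C$, replace $A_s$ by $\emptyset$ whenever $[s]\cap C=\emptyset$. For the last claim, use the system $(A_t\cap A_s)_t$ and intersect with $[s]$.

\ref{cl2} By Lemma \ref{lem:split}, the system $(A_s\cup A'_s)$ defines $S(\cA)\cup S(\cA')$. This gives both inclusions.

\ref{cl3} Let $R$ be the set of minimal $r$ with $V\cap[r]\in\sS_E$. For $r\in R$, choose a system $\cA^r$ of subsets of $E$ defining $V\cap[r]$. Put $A_s=A^r_s$ if $s$ extends some $r\in R$, and $A_s=E$ otherwise. Then $S(\cA)=V$.
\end{proof}

\subsection{Ideals generated by convergent sequences}\label{subsec:conv}

Let $Q$ be an infinite compact metric space. Fix a sequence $(c_k)$ which has every point of $Q$ as an ordinary limit point. For $A\subseteq\omega$, let $L(A)$ be the set of ordinary limit points of $(c_k:k\in A)$. For $W\subseteq Q$, define the ideal
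$$\J_W=\{A\subseteq\omega:L(A)\text{ is finite and }L(A)\cap W=\emptyset\}.$$
It is the intersection of a version of the classical ideal $\mathrm{conv}$ with the ideal $\{A:L(A)\cap W=\emptyset\}$ used in \cite[Theorem 2.2]{HZZ}. The finiteness requirement is what keeps it Borel when $W$ is Borel.

\begin{lemma}\label{lem:conv}
The following hold:
\begin{enumerate}
\item\label{cv1} A decreasing sequence $(A_n)$ has a $\J_W$-positive pseudo-intersection if and only if $K=\bigcap_nL(A_n)$ is infinite or meets $W$;
\item\label{cv2} If $X$ is Polish and $e:X\to Q$ is continuous, then $e^{-1}[W]\in\sL_X(\J_W)$;
\item\label{cv3} If $W$ is $\Pi^0_\xi$ with $\xi\ge3$, then $\J_W$ is $\Sigma^0_{1+\xi}$. If $W$ is $\Sigma^0_\xi$ with $\xi\ge4$, then $\J_W$ is $\Pi^0_{1+\xi}$. If $W$ is analytic, then $\J_W$ is coanalytic.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{cv1} Every pseudo-intersection $B$ satisfies $L(B)\subseteq K$. Choose finite sets $F_n\subseteq A_n\setminus n$ such that each point of $K$ is within $2^{-n}$ of some $c_k$ with $k\in F_n$. Then $B=\bigcup_nF_n$ is a pseudo-intersection with $L(B)=K$.

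\ref{cv2} We may fix $\eta_0\in e^{-1}[W]$. Let $(\zeta_j)$ have every point of $X$ as a limit point, and choose $k_0<k_1<\cdots$ with $d(c_{k_j},e(\zeta_j))<2^{-j}$. Put $x_{k_j}=\zeta_j$, and $x_k=\eta_0$ for the other $k$.

Each $\eta\in X$ is the limit of $x$ along some infinite $B\subseteq\{k_j:j\in\omega\}$, and every such $B$ has $L(B)=\{e(\eta)\}$. If $\eta\ne\eta_0$, then up to finite changes there are no other sets along which $x$ converges to $\eta$. Hence $\Lambda_x(\J_W)=e^{-1}[W]$.

\ref{cv3} The family $C$ of infinite sets along which $(c_k)$ is Cauchy is $\Pi^0_3$. The limit map $\ell:C\to Q$ is the pointwise limit of the continuous maps $A\mapsto c_{\min(A\setminus n)}$. So preimages of $\Sigma^0_\xi$ sets under $\ell$ are $\Sigma^0_{1+\xi}$ in $C$.

Let $\mathcal U$ be a countable base of $Q$, and put $A^O=\{k\in A:c_k\in O\}$ for $O\in\mathcal U$. Then $A\in\J_W$ if and only if there is a finite $\mathcal V\subseteq\mathcal U$ such that
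$$A\setminus\bigcup_{O\in\mathcal V}A^O\in\Fin\quad\text{and}\quad A^O\in\ell^{-1}[Q\setminus W]\text{ for all }O\in\mathcal V.$$
This proves the first claim and shows that $\J_\emptyset$ is $\Sigma^0_4$. The other two claims follow from
$$\J_W=\J_\emptyset\cap\{A:A^O\notin\ell^{-1}[W]\text{ for all }O\in\mathcal U\}.\qedhere$$
\end{proof}

\section{Case: Borel classes}\label{sec:borel}

The definition of $S(\cA)$ involves an existential quantifier over subsets of $\omega$. The next lemma replaces it by a category quantifier. Let $Y=\Fin^\omega$, with $\Fin$ discrete.

\begin{lemma}\label{lem:generic}
Let $\I$ be an analytic ideal, $\cA$ a system, and $p\in\N$. For each $n$, let $m_n:Y\to\omega$ depend only on $y\rs n$, and put
$$\Phi(y)=\bigcup_n\big((y_n\cap A_{p\rs n})\setminus m_n(y)\big).$$
If $p\notin S(\cA)$, then $\Phi(y)\in\I$ for all $y$. If $p\in S(\cA)$, then $\Phi(y)\in\I^+$ for comeager many $y$.
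\end{lemma}
\begin{proof}
Each $\Phi(y)$ is a pseudo-intersection of $(A_{p\rs n})$, which gives the first claim.

For the second, let $B$ be a positive pseudo-intersection. The ideal $\I\rs B$ has the Baire property. By Talagrand's theorem \cite[Th\'eor\`eme 21]{Ta}, there is a partition of $B$ into finite sets $B_j$ such that no member of $\I$ contains infinitely many of them. Let $G_i$ be the open set of all $y$ such that
$$y_n=B_j\subseteq A_{p\rs n}\setminus m_n(y)\quad\text{for some }n\text{ and some }j\ge i.$$
It is dense: if $u\in\Fin^{<\omega}$ has length $n$, then $m_n$ is constant on $[u]$, and almost all $B_j$ are contained in $A_{p\rs n}\setminus m_n$. For $y\in\bigcap_iG_i$, the set $\Phi(y)$ contains infinitely many $B_j$.
\end{proof}

\begin{proposition}\label{prop:bound}
Let $1\le\xi<\omega_1$. If $\I$ is $\Sigma^0_{1+\xi}$, $\Pi^0_{1+\xi}$, or analytic, then $\sS(\I)$ is contained in $\Pi^0_\xi$, $\Sigma^0_\xi$, or $\Pi^1_1$, respectively. If $\I$ is Borel, then so is $\{(\cA,p):p\in S(\cA)\}$.
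\end{proposition}
\begin{proof}
Fix $\cA$ and put $\Phi(p,y)=\bigcup_n((y_n\cap A_{p\rs n})\setminus n)$. This map is continuous, even jointly in $(\cA,p,y)$. For $H\subseteq\mathcal P(\omega)$ and $u\in\Fin^{<\omega}$, let $H^{*u}$ and $H^{\triangle u}$ be the sets of all $p$ for which $\{y:\Phi(p,y)\in H\}$ is comeager in $[u]$ and nonmeager in $[u]$, respectively. By Lemma \ref{lem:generic},
\begin{equation}\label{eq:vaught}
\N\setminus S(\cA)=\I^{*\emptyset}=\I^{\triangle\emptyset}.
\end{equation}
Category quantifiers preserve Borel sets and analytic sets, by theorems of Montgomery and Novikov \cite[16.1 and 29.22]{Ke}. This proves the analytic case and the last sentence.

\textsc{Claim.} If $H$ is closed, then $H^{*u}$ is clopen.

Indeed, $p\in H^{*u}$ if and only if $\Phi(p,y)\in H$ for all $y\in[u]$. Let $n=|u|$ and $F=\bigcup_{i<n}((u_i\cap A_{p\rs i})\setminus i)$. For $y\in[u]$ we have $\Phi(p,y)=F\cup C$ with $C\subseteq A_{p\rs n}\setminus n$, and every finite such $C$ occurs. As $H$ is closed, $p\in H^{*u}$ if and only if $F\cup C\in H$ for all $C\subseteq A_{p\rs n}\setminus n$. This condition depends only on $p\rs n$, which proves the Claim.

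For Borel sets $H$ and $H_j$ we have the usual identities
$$\Big(\bigcup_jH_j\Big)^{\triangle u}=\bigcup_j\bigcup_{v\supseteq u}H_j^{*v}\quad\text{and}\quad H^{*u}=\N\setminus(H^c)^{\triangle u}.$$
Starting from the Claim, induction on $\xi\ge1$ shows that $H^{\triangle u}\in\Sigma^0_\xi$ for $H\in\Sigma^0_{1+\xi}$, and that $H^{*u}\in\Pi^0_\xi$ for $H\in\Pi^0_{1+\xi}$. Now apply \eqref{eq:vaught}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
We may assume that $X$ is compact, since $\Lambda_x(\I)$ is the trace on $X$ of the corresponding set in a metrizable compactification. Let $\pi:2^\omega\to X$ be a continuous surjection. By Lemma \ref{lem:pull} and Proposition \ref{prop:bound}, the set $\pi^{-1}[\Lambda_x(\I)]$ lies in the required class. So does $\Lambda_x(\I)$. This is clear for $\Pi^1_1$, and for the classes $\Sigma^0_\xi$ and $\Pi^0_\xi$ it is Saint Raymond's theorem on continuous surjections of compact spaces \cite[24.20]{Ke}.
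\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The classes $\Pi^0_1$ and $\Sigma^0_2$ are covered by Theorem \ref{thm:old}\ref{old:fin}. Let $\Gamma$ be $\Pi^0_\xi$ with $\xi\ge3$, or $\Sigma^0_\xi$ with $\xi\ge4$. Take $Q=2^\omega\times\bH$, and let $W\in\Gamma(Q)$ be universal for $\Gamma(\bH)$ \cite[22.3]{Ke}. By Lemma \ref{lem:conv}\ref{cv3}, the ideal $\J_W$ has the required complexity, so $\sL_X(\J_W)\subseteq\Gamma(X)$ by Theorem \ref{thm:bound}.

Conversely, regard $X$ as a subspace of $\bH$. Each member of $\Gamma(X)$ is the preimage of $W$ under a map $\eta\mapsto(a,\eta)$ with $a\in2^\omega$. Hence it belongs to $\sL_X(\J_W)$ by Lemma \ref{lem:conv}\ref{cv2}.
\end{proof}

\section{A normal form}\label{sec:normal}

Systems are easier to handle than sequences because their members may overlap. We now show that, for Borel ideals, the overlaps can be removed.

\begin{theorem}\label{thm:normal}
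Let $\I$ be a Borel ideal and $W\in\sS(\I)$. There are pairwise disjoint finite sets $F_s\subseteq\omega\setminus|s|$, for $s\in\omega^{<\omega}$, such that, with $\widehat F_s=\bigcup_{t\supseteq s}F_t$:
\begin{enumerate}
\item\label{nf1} If $p\in W$, then $\bigcup_nF_{p\rs n}\in\I^+$;
\item\label{nf2} If $p\notin W$, then every pseudo-intersection of $(\widehat F_{p\rs n})$ belongs to $\I$.
\end{enumerate}
\end{theorem}

Write $W=S(\cA)$ and consider the following game. In round $n$, Player I plays $p_n,m_n\in\omega$. Then Player II plays $q_n\in\omega$ and a finite set $F_n\subseteq A_{q\rs n}\setminus m_n$. Player II wins if
$$\Big(p\in W\text{ and }\bigcup_nF_n\in\I^+\Big)\quad\text{or}\quad(p\notin W\text{ and }q\notin W).$$
A different game in which Player II collects finite pieces along a system appears in \cite[Section 4]{Kw}. The next proof adapts the Martin--Monk method \cite[21.15]{Ke}.

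\begin{lemma}\label{lem:game}
Player II has a winning strategy.
\end{lemma}
\begin{proof}
By Proposition \ref{prop:bound} the game is Borel, hence determined \cite[20.5]{Ke}. Suppose that Player I has a winning strategy. For $y\in Y$ and $q\in\N$, let Player II answer it with $q_n$ and $F_n=(y_n\cap A_{q\rs n})\setminus m_n$. Let $h(y,q)$ be the resulting point $p$. Note that $p_n$ and $m_n$ depend only on $y\rs n$ and $q\rs n$.

Player II loses all these runs. So $q\notin W$ implies $h(y,q)\in W$. If $q\in W$, then Lemma \ref{lem:generic} gives $\bigcup_nF_n\in\I^+$ for comeager many $y$, and $h(y,q)\notin W$ for those $y$. Thus, for every $q$,
\begin{equation}\label{eq:flip}
h(y,q)\in W\iff q\notin W\qquad\text{for comeager many }y.
\end{equation}

Given $\bar y=(y^i)\in Y^\omega$, recursion on coordinates produces a unique sequence $(q^i)$ with $q^i=h(y^i,q^{i+1})$ for all $i$. The map $g(\bar y)=q^0$ is continuous. It satisfies $g(\bar y)=h(y^0,g(T\bar y))$, where $T$ is the shift on $Y^\omega$.

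Put $D=g^{-1}[W]$, and write $=^*$ for equality modulo meager sets. By \eqref{eq:flip} and the Kuratowski--Ulam theorem,
\begin{equation}\label{eq:shift}
D=^*T^{-1}[D^c]=Y\times D^c.
\end{equation}
Iterating, $D=^*Y^{2k}\times D$ for all $k$. If $D$ is nonmeager, it is comeager in $O\times Y^\omega$ for some $k$ and some nonempty open $O\subseteq Y^{2k}$. Then so is $Y^{2k}\times D$, and hence $D$ is comeager. Therefore $D$ is either meager or comeager, and both cases contradict \eqref{eq:shift}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:normal}]
Fix a winning strategy for Player II and put $F_\emptyset=\emptyset$. List the nonempty finite sequences in order type $\omega$, each after its proper initial segments. When $s$ is reached, choose $m_s\ge|s|$ above all elements of the sets $F_t$ defined so far. Let $(q_s,F_s)$ be the last reply of the strategy to the moves
$$(s_0,m_{s\rs1}),\ (s_1,m_{s\rs2}),\ \ldots,\ (s_{|s|-1},m_s).$$
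The sets $F_s$ are pairwise disjoint, and each $p\in\N$ determines a run won by Player II. This gives \ref{nf1}.

If $p\notin W$, the point $q$ of this run is not in $W$. The rules give $\widehat F_{p\rs(n+1)}\subseteq A_{q\rs n}$ for all $n$, and \ref{nf2} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:space}\ref{sp1}]
We prove the formula with $\sS(\I)$ in place of $\sL_\N(\I)$. The case where $\pi$ is the identity then gives
\begin{equation}\label{eq:LS}
\sL_\N(\I)=\sS(\I)\quad\text{for every Borel ideal }\I,
\end{equation}
which completes the proof. One inclusion is Lemma \ref{lem:pull}.

For the other, let $\pi^{-1}[V]=W\cap Z$ with $W\in\sS(\I)$; we may fix $\eta_0\in V$. Take the sets $F_s$ from Theorem \ref{thm:normal}. Whenever $[s]$ meets $Z$, pick $z_s\in[s]\cap Z$ and put $x_k=\pi(z_s)$ for $k\in F_s$. Put $x_k=\eta_0$ for all other $k$.

If $\eta\in V$ and $\pi(p)=\eta$, then $x$ converges to $\eta$ along the positive set $\bigcup_nF_{p\rs n}$.

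Now let $\eta\notin V$, with fiber $\{p^1,\ldots,p^r\}\subseteq\N\setminus W$, and suppose that $x$ converges to $\eta$ along $B$. Fix $n$. Since $\pi$ is closed, $\eta$ has a neighborhood which omits $\eta_0$ and whose preimage lies in $\bigcup_i[p^i\rs n]$. So almost every $k\in B$ lies in some $F_s$ with $s$ comparable to some $p^i\rs n$. Hence $B\setminus\bigcup_i\widehat F_{p^i\rs n}$ is finite. By Lemma \ref{lem:split} and Theorem \ref{thm:normal}\ref{nf2}, we get $B\in\I$. Therefore $\Lambda_x(\I)=V$.
\end{proof}

\section{Case: Wadge classes}\label{sec:wadge}

This section proves Theorem \ref{thm:class}, with the help of three intermediate results.

A stable class is closed under finite unions and under intersections with closed sets. It contains $\emptyset$, and so it contains $\Pi^0_3$, because every $\Pi^0_3$ set is the upper limit of a sequence of closed sets \cite[23.5]{Ke}.

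\begin{example}\label{ex:stable}
The set in \eqref{eq:stable} equals $\bigcap_N\big(\bigcup_{n<N}(W_n\cap C_n)\cup\bigcup_{n\ge N}C_n\big)$. So $\Pi^0_\xi$ is stable for $\xi\ge3$. Clearly $\Sigma^0_\xi$ is stable for $\xi\ge4$. It follows also that the non-self-dual class $\{V\cup V':V\in\Sigma^0_3,\ V'\in\Pi^0_3\}$ is stable.
\end{example}

\begin{proposition}\label{prop:nsd}
If $\I$ is a Borel ideal, then each $\sS_E$ is a non-self-dual Wadge class.
\end{proposition}
\begin{proof}
By passing to $\I\rs E$, it suffices to consider $\Gamma=\sS(\I)$. By Lemma \ref{lem:closure} and Proposition \ref{prop:bound}, this is a Wadge class which omits some Borel set. Suppose that it is closed under complements, and let $V$ be a $<$-minimal Borel set outside $\Gamma$.

If $V\le V^c$, then Theorem \ref{thm:wadge}\ref{w2} and Lemma \ref{lem:closure} give $V\in\Gamma$. So $V\not\le V^c$. Neither $V$ nor $V^c$ reduces to a member of $\Gamma$. Hence, by Theorem \ref{thm:wadge}\ref{w1}, every member of $\Gamma$ reduces to both.

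Let $T$ be the compact space of all systems. The set $U=\{(\cA,p):p\in S(\cA)\}$ is Borel by Proposition \ref{prop:bound}. Applying Theorem \ref{thm:wadge}\ref{w3} twice, we find a Polish topology on $T$ for which $U$ is a continuous preimage of both $V$ and $V^c$. Take a surjection $r:\N\to T$ which is continuous for this topology, and put
$$D=\{p\in\N:p\notin S(r(p))\}.$$
Then $D\le V$ and $D\le V^c$, so $D<V$. By minimality, $D=S(r(p))$ for some $p$. This is contradictory at the point $p$.
\end{proof}

\begin{lemma}\label{lem:stable}
Let $\I$ be a Borel ideal, and let $(E_n)$ be a decreasing sequence with no positive pseudo-intersection. Then the classes $\sS_{E_n}$ are eventually equal to a class $\Theta$ which is stable or contained in $\Sigma^0_2$.
\end{lemma}
\begin{proof}
These classes decrease and have complete sets, so they are eventually constant by Theorem \ref{thm:wadge}\ref{w1}. We may assume that all of them equal $\Theta$ and that $\Theta\not\subseteq\Sigma^0_2$. Applying \eqref{eq:LS} and Theorem \ref{thm:old}\ref{old:tri} to $\I\rs E_0$, we get $\Pi^0_3\subseteq\Theta$.

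Let $W_n\in\Theta$ and let $C_n$ be closed. Choose systems $\cA^n$ of subsets of $E_n$ such that $S(\cA^n)=W_n\cap C_n$, and $A^n_s=\emptyset$ whenever $[s]\cap C_n=\emptyset$. Put $A_s=\bigcup_nA^n_s$. Then $S(\cA)$ belongs to $\Theta$ and contains each $W_n\cap C_n$.

Suppose that $p\in S(\cA)$ and that $p\notin C_n$ for all $n\ge N$. Put $R_k=\bigcup_{n\ge N}A^n_{p\rs k}$. For each $m$ and all large $k$, the terms with $N\le n<m$ are empty, so $R_k\subseteq E_m$. Thus $(R_k)$ has no positive pseudo-intersection. By Lemma \ref{lem:split}, $p\in S(\cA^n)$ for some $n<N$.

So the set in \eqref{eq:stable} equals $S(\cA)\cup\limsup_nC_n$, which belongs to $\Theta$.
\end{proof}

The third result concerns Wadge classes alone. Related closure properties are studied in \cite{AHN}.

\begin{lemma}\label{lem:partial}
Let $\Gamma$ be stable and $V\in\Gamma$. If $H\subseteq\N$ is $G_\delta$ and $h:H\to\N$ is continuous, then $h^{-1}[V]\in\Gamma$.
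\end{lemma}
\begin{proof}
Suppose that $(V,H,h)$ is a counterexample in which $V$ is $<$-minimal. Since $\Pi^0_3\subseteq\Gamma$, we have $V\ne\N$.

First, assume that $V\le V^c$, and take $O_n$ and $V_n$ from Theorem \ref{thm:wadge}\ref{w2}. Cover $H$ by pairwise disjoint clopen sets $C_j$ with $h[H\cap C_j]\subseteq O_{n_j}$. Then $h^{-1}[V]=\bigcup_j(h^{-1}[V_{n_j}]\cap C_j)$. This set is in $\Gamma$ by minimality and \eqref{eq:stable}, a contradiction.

Second, assume that $V\not\le V^c$. Since $h^{-1}[V]\not\le V$, there is a continuous $f$ reducing $V^c$ to $h^{-1}[V]$. The $G_\delta$ set $G=f^{-1}[H]$ contains $V^c$, and
$$q\in V\iff h(f(q))\notin V\qquad\text{for all }q\in G.$$
The space $G$ is homeomorphic to a closed subset of $\N$, and so to a retract of $\N$ \cite[7.8 and 2.8]{Ke}. Take continuous $e:G\to\N$ and $r:\N\to G$ with $r\circ e=\mathrm{id}$. The set $V'=r^{-1}[V]$ reduces to $V$ via $r$, and to $V^c$ via $h\circ f\circ r$. Hence $V'<V$. Finally,
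$$h^{-1}[V]=\big(H\setminus h^{-1}[G]\big)\cup(e\circ h)^{-1}[V'],$$
where $e\circ h$ has the $G_\delta$ domain $h^{-1}[G]$. The first set is $\Pi^0_3$, and the second is in $\Gamma$ by minimality. This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
We use \eqref{eq:LS} throughout.

\textsc{Only If part.} Let $\Gamma=\sS(\I)$. By Theorem \ref{thm:old}\ref{old:tri}, we may assume that $\Pi^0_3\subseteq\Gamma$. By Proposition \ref{prop:nsd}, $\Gamma$ has a complete set $W=S(\cA)$, which is not $\Sigma^0_2$.

Let $R$ be the set of all $s$ for which $\sS_{A_s}$ is stable. By Lemmas \ref{lem:stable} and \ref{lem:closure}\ref{cl1}, every $p\notin W$ has an initial segment $s$ such that $s\in R$ or $W\cap[s]\in\Sigma^0_2$. If $R$ were empty, $W$ would be the union of a closed set and countably many $\Sigma^0_2$ sets. So we can write $R=\{s_n:n\in\omega\}$, possibly with repetitions. Put
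$$E_n=A_{s_0}\cup\cdots\cup A_{s_n}\quad\text{and}\quad\Gamma_n=\sS_{E_n}.$$
These classes increase. They are non-self-dual by Proposition \ref{prop:nsd}, and stable by Lemma \ref{lem:closure}\ref{cl2}.

We have $W\in\Loc(\Gamma_n)$. This family is closed under continuous preimages, so it contains $\Gamma$. The reverse inclusion is Lemma \ref{lem:closure}\ref{cl3}. If the sequence $(\Gamma_n)$ is eventually equal to $\Gamma_N$, the same lemma applied to $E_N$ gives $\Gamma=\Gamma_N$, and case \ref{c3} holds. Otherwise, passing to a subsequence gives case \ref{c4}.

\textsc{If part.} Cases \ref{c1} and \ref{c2} are realized by Theorem \ref{thm:old}\ref{old:fin}.

In case \ref{c3}, let $W$ be complete for $\Gamma$. Identify $\N$ with a $G_\delta$ subset of $Q=2^\omega$, and write $O_t$ for the basic clopen subset of $Q$ given by $t\in2^{<\omega}$. By Lemma \ref{lem:conv}, the ideal $\J_W$ is Borel and $\Gamma\subseteq\sL_\N(\J_W)$.

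Conversely, fix a system $\cA$ and put $K_p=\bigcap_nL(A_{p\rs n})$. By compactness, each set $\{p:K_p\cap O_t\ne\emptyset\}$ is closed. So
$$C_t=\{p:K_p\text{ meets both }O_{t^\frown0}\text{ and }O_{t^\frown1}\}$$
is closed, and $H_t=\{p:|K_p\cap O_t|=1\}$ is $G_\delta$. The map $h_t:H_t\to Q$ sending $p$ to the point of $K_p\cap O_t$ is continuous. Applying Lemma \ref{lem:partial} to its restriction to $h_t^{-1}[\N]$, we get $V_t:=h_t^{-1}[W]\in\Gamma$.

Now $K_p$ is infinite exactly when $p$ lies in infinitely many $C_t$. If $K_p$ is finite and $z\in K_p$, then either $K_p=\{z\}$, or $K_p\cap O_{t^\frown z_{|t|}}=\{z\}$ for the longest $t\subseteq z$ with $p\in C_t$. So Lemma \ref{lem:conv}\ref{cv1} gives
$$S(\cA)=V_\emptyset\cup\bigcup_t\big((V_{t^\frown0}\cup V_{t^\frown1})\cap C_t\big)\cup\limsup_tC_t\in\Gamma.$$
Hence $\sS(\J_W)=\Gamma$.

In case \ref{c4}, choose Borel ideals $\I_n$ with $\sS(\I_n)=\Gamma_n$. Let $\I$ be the Borel ideal of all $A\subseteq\omega\times\omega$ such that the $n$-th vertical section of $A$ is in $\I_n$ for all $n$, and is empty for almost all $n$. By Lemma \ref{lem:closure}, $\sS_{(n+1)\times\omega}=\Gamma_n$ and $\Loc(\Gamma_n)\subseteq\sS(\I)$.

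Conversely, let $p\notin S(\cA)$. If every $A_{p\rs k}$ met infinitely many columns, we could pick points $a_k\in A_{p\rs k}$ in distinct columns. They would form a positive pseudo-intersection. So $A_{p\rs k}\subseteq(n+1)\times\omega$ for some $k$ and $n$, and then $S(\cA)\cap[p\rs k]\in\Gamma_n$. Hence $\sS(\I)=\Loc(\Gamma_n)$.

\textsc{The cases are exclusive.} The classes in \ref{c3} and \ref{c4} contain $\Pi^0_3$, so it remains to see that a class as in \ref{c4} is not stable. Pick $V_n\in\Gamma_{n+1}\setminus\Gamma_n$, and let $V=\{(0^n,1)^\frown p:n\in\omega,\ p\in V_n\}$. Stability would give $V\in\Loc(\Gamma_n)$. But $0^\infty\notin V$, and no set $V\cap[0^k]$ belongs to $\bigcup_n\Gamma_n$.
\end{proof}

\section{Case: Hilbert cube}\label{sec:cube}

Theorem \ref{thm:space}\ref{sp2} rests on the following diagonal argument. We write $K_\eta$ for the vertical sections of a set $K$.

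\begin{lemma}\label{lem:cube}
One can assign to each compact $K\subseteq\bH\times2^\omega$ a set $V(K)\subseteq\bH$ so that $\{(K,\eta):\eta\in V(K)\}$ is Borel and, for every $W\subseteq2^\omega$,
$$V(K)\ne\Lambda:=\{\eta\in\bH:K_\eta\text{ is infinite or meets }W\}.$$
\end{lemma}
\begin{proof}
The set $M_\eta=\{\zeta\in\bH:K_\eta\subseteq K_\zeta\}$ is compact and contains $\eta$. Call $\eta$ \emph{maximal} if $K_\zeta=K_\eta$ for all $\zeta\in M_\eta$. Fix a Borel choice function $\sigma$ on the nonempty compact subsets of $\bH$. Let $V(K)$ consist of all $\eta$ such that $K_\eta$ is finite, and either $\eta$ is not maximal or $\eta\ne\sigma(M_\eta)$.

The maps $(K,\eta)\mapsto K_\eta$ and $(K,\eta)\mapsto M_\eta$ are Borel \cite[28.8]{Ke}. Non-maximality is Borel by \cite[18.18]{Ke}, since the Borel relation ``$\zeta\in M_\eta$ and $w\in K_\zeta\setminus K_\eta$'' has $\sigma$-compact sections over $(K,\eta)$. So the assignment is Borel.

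Suppose that $V(K)=\Lambda$. Then all the sets $K_\eta$ are finite. Each $M_\eta$ contains a maximal point $\zeta$: otherwise there would be a chain $K_{\eta_0}\subsetneq K_{\eta_1}\subsetneq\cdots$, and a point of $\bigcap_iM_{\eta_i}$ would have an infinite section. The point $\zeta'=\sigma(M_\zeta)$ is maximal and $M_{\zeta'}=M_\zeta$, so $\zeta'\notin V(K)=\Lambda$. Since $K_\eta\subseteq K_{\zeta'}$, also $\eta\notin\Lambda$.

Thus $V(K)=\emptyset$, that is, every $\eta$ is maximal and equals $\sigma(M_\eta)$. It follows that $M_\eta=\{\eta\}$ for all $\eta$.

For a finite family $\mathcal V$ of pairwise disjoint clopen subsets of $2^\omega$, let $D_{\mathcal V}$ be the set of all $\eta$ such that $K_\eta$ consists of exactly one point from each member of $\mathcal V$. Listing these points defines an injection $D_{\mathcal V}\to(2^\omega)^{\mathcal V}$, which is continuous because $K$ is compact. Its inverse is continuous as well: if the lists of $\eta_i$ converge to the list of $\eta$, then every limit point of $(\eta_i)$ lies in $M_\eta=\{\eta\}$.

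So $\bH$ is the union of the countably many zero-dimensional sets $D_{\mathcal V}$. This contradicts a theorem of Hurewicz \cite[Chapter IV, Section 6]{HW}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:space}\ref{sp2}]
We work in $X=[0,1]\times\bH$, which is homeomorphic to $\bH$. Let $a\mapsto K^a$ be a Borel map from $[0,1]$ onto the space of compact subsets of $X\times2^\omega$. Define the Borel set
$$V=\{(a,\eta)\in X:\eta\in V((K^a)_a)\}.$$
It is nonempty, because $V(\emptyset)\ne\emptyset$.

Let $Q=2^\omega$, $W\subseteq Q$, and $x\in X^\omega$. The set of ordinary limit points of $((x_k,c_k))_k$ is $K^a$ for some $a$. By Lemma \ref{lem:conv}\ref{cv1}, the set $\Lambda_x(\J_W)$ consists of the points over which the section of $K^a$ is infinite or meets $W$. By Lemma \ref{lem:cube}, it differs from $V$ on $\{a\}\times\bH$. Hence $V\notin\sL_X(\J_W)$.

Choose $\xi\ge4$ with $V\in\Sigma^0_\xi$. The proof of Theorem \ref{thm:class} gives a Borel set $W\subseteq2^\omega$ with $\sL_\N(\J_W)=\Sigma^0_\xi$. Theorem \ref{thm:sharp} gives a Borel ideal $\I$ with $\sL(\I)=\Sigma^0_\xi$ in both $\N$ and $X$. These two ideals are as required.
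\end{proof}

\section{Applications and Open Questions}\label{sec:app}

\subsection{Borel classes}

\begin{corollary}\label{cor:classes}
Let $X$ be an uncountable Polish space. Then:
\begin{enumerate}
\item\label{a1} A class $\Sigma^0_\xi$ or $\Pi^0_\xi$ has the form $\sL(\I)$ if and only if it is none of $\Sigma^0_1$, $\Pi^0_2$, $\Sigma^0_3$;
\item\label{a2} Let $n\ge1$ be an integer. If $\I$ is $\Pi^0_{n+1}$ then $\sL(\I)\ne\Pi^0_n$, and if $\I$ is $\Sigma^0_{n+1}$ then $\sL(\I)\ne\Sigma^0_n$;
\item\label{a3} If $\I$ is $\Sigma^0_4$, then $\sL(\I)$ is $\Pi^0_1$, $\Sigma^0_2$, or $\Pi^0_3$;
\item\label{a4} There is a $\Pi^0_5$ ideal $\I$ with $\sL_\N(\I)=\{V\cup V':V\in\Sigma^0_3,\ V'\in\Pi^0_3\}$.
\end{enumerate}
\end{corollary}
\begin{proof}
For \ref{a1}--\ref{a3}, combine Theorems \ref{thm:bound} and \ref{thm:sharp} with Theorem \ref{thm:old}\ref{old:never}--\ref{old:tri}. The class in \ref{a4} is stable by Example \ref{ex:stable} and is contained in $\Sigma^0_4$. So the ideal $\J_W$ which realizes it in the proof of Theorem \ref{thm:class} is $\Pi^0_5$, by Lemma \ref{lem:conv}\ref{cv3}.
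\end{proof}

Items \ref{a1} and \ref{a2} answer \cite[Questions 10.4 and 10.14]{FKL} affirmatively. For a Borel ideal, $\sL(\I)$ is always contained in some $\Sigma^0_\xi$, but by \ref{a4} it need not equal a class $\Sigma^0_\xi$ or $\Pi^0_\xi$. Theorem \ref{thm:bound} also gives a new proof of Kwela's theorem: for $\Pi^0_4$ ideals it yields $\sL(\I)\subseteq\Sigma^0_3$, which excludes the last case of Theorem \ref{thm:old}\ref{old:tri}.

\subsection{Can an ideal be one of its own limit point sets?}

The next result answers \cite[Question 10.11]{FKL}.

\begin{theorem}
If $\I$ is an analytic or coanalytic ideal, then $\I\notin\sL_{2^\omega}(\I)$. However, in ZFC there is an ideal $\I$ with $\I\in\sL_{2^\omega}(\I)$.
\end{theorem}
\begin{proof}
Suppose that $\I\in\sL_{2^\omega}(\I)$ is analytic or coanalytic. By Theorems \ref{thm:bound} and \ref{thm:old}\ref{old:tri} it is both, hence Borel. By Lemma \ref{lem:pull}, $\I=W\cap2^\omega$ for some $W\in\sS(\I)$. With the sets from Theorem \ref{thm:normal}, define $f(p)=\bigcup_nF_{p\rs n}$ for $p\in2^\omega$. Then $p\in\I$ if and only if $f(p)\notin\I$. Since $F_s\subseteq\omega\setminus|s|$, whether $k\in f(p)$ depends only on $p\rs k$. So $f$ has a fixed point, a contradiction.

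For the example, use the notation of Section \ref{subsec:conv} with $Q=\mathcal P(\omega)=\{A_\alpha:\alpha<\mathfrak c\}$. Let $M_\alpha$ be the least family which contains $A_\alpha$ and satisfies $L(A)\subseteq M_\alpha$ for all $A\in M_\alpha\cap\J_\emptyset$. It is countable. Put $\rho(A)=\min\{\alpha:A\in M_\alpha\}$. Then $\rho$ is countable-to-one, and $\rho(Z)\le\rho(A)$ whenever $A\in\J_\emptyset$ and $Z\in L(A)$.

For each nonempty open $O\subseteq Q$ we have $\{k:c_k\in O\}\notin\J_\emptyset$. So, by diagonalization, for each $Z\in Q$ there is a set $E_Z$ with $L(E_Z)=\{Z\}$ which has finite intersection with every $A\in\J_\emptyset$ satisfying $\rho(A)=\rho(Z)$. If $A\in\J_\emptyset$ and $A\cap E_Z$ is infinite, then $Z\in L(A)$, and hence $\rho(Z)<\rho(A)$. Therefore recursion on $\rho$ defines a family $\I$ such that
$$A\in\I\iff A\in\J_\emptyset\text{ and }A\cap E_Z\in\Fin\text{ for all }Z\in\I.$$
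The right-hand side shows that $\I$ is an ideal.

If $Z\in\I$, then $E_Z\notin\I$, so $Z$ is an $\I$-limit point of $c=(c_k)$. If $Z\notin\I$ and $L(A)=\{Z\}$, then $A\cap E_{Z'}$ is finite for all $Z'\ne Z$, so $A\in\I$. Hence $\Lambda_c(\I)=\I$.
\end{proof}

\subsection{Analytic sets}

In \cite{FKL}, an ideal $\I$ is said to belong to $P^?(\Sigma^1_1)$ if there is an $\I$-scheme $(A_s:s\in2^{<\omega})$ for which the following conditions on $p\in2^\omega$ are equivalent:
\begin{enumerate}[label={\rm(\alph*)}]
\item $p$ has infinitely many ones;
\item $(A_{p\rs n})$ has a positive pseudo-intersection;
\item some positive $C$ satisfies $C\setminus A_{p\rs n}\in\I$ for all $n$.
\end{enumerate}
This property implies $\Sigma^1_1\subseteq\sL(\I)$, and \cite[Question 9.2]{FKL} asks about the converse. The converse is false.

\begin{proposition}
There is a coanalytic ideal $\I\notin P^?(\Sigma^1_1)$ such that $\sL(\I)=\Sigma^1_1$ in every uncountable Polish space.
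\end{proposition}
\begin{proof}
Let $W\subseteq Q=2^\omega\times\bH$ be a universal analytic set, and put $\I=\J_W$. This ideal is coanalytic. As in the proof of Theorem \ref{thm:sharp}, $\sL(\I)$ contains all analytic sets, and equality follows from Theorem \ref{thm:old}\ref{old:tri}.

Suppose that $(A_s)$ witnesses $\I\in P^?(\Sigma^1_1)$. If all the sets $L(A_{0^n})\setminus W$ were infinite, we could pick distinct points $z_n\notin W$ and sets $C_n\subseteq A_{0^n}$ with $L(C_n)=\{z_n\}$. Then $\bigcup_nC_n$ would witness (c) for $p=0^\infty$. So $E=L(A_{0^n})\setminus W$ is finite for some $n$.

By Lemma \ref{lem:conv}\ref{cv1}, a point $p\in2^\omega$ extending $0^n$ fails (b) if and only if $\bigcap_mL(A_{p\rs m})\subseteq E$. By compactness, this is a $G_\delta$ condition on $p$. But the eventually zero extensions of $0^n$ do not form a $G_\delta$ set.
\end{proof}

\subsection{Open questions}

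In the Hilbert cube we have optimal bounds but no classification. Also, Theorem \ref{thm:normal} and Proposition \ref{prop:nsd} use that the ideal is Borel. This leaves two problems.

\begin{question}
Which families have the form $\sL_\bH(\I)$ for a Borel ideal $\I$?
\end{question}

\begin{question}
Assume projective determinacy, and let $\I$ be a coanalytic ideal. Must $\sL_\N(\I)$ be either $\Sigma^1_1$ or one of the families in Theorem \ref{thm:class}?
\end{question}

\end{document}
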